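\documentclass{article}
\usepackage[numbers]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}

\title{Minimax rates for large integrated covariance matrices with noisy and nonsynchronous observations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the estimation of the integrated covariance matrix of a high-dimensional It\^o process from noisy observations, without any sparsity assumption. We find the minimax rate, up to constant factors, for every dimension, noise level and sequence of eigenvalues, in the spectral norm, the Frobenius norm and all Schatten norms between them. The rate is attained adaptively by a combination of pre-averaged Hayashi-Yoshida estimators that uses a different window in each direction. The sampling times may be endogenous, and they may be nonsynchronous as long as the noise is not negligible.
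\end{abstract}

\section{Introduction}

Portfolio selection and risk measurement require the covariance matrix of many assets at once, and high-frequency data make it possible to estimate this matrix over a single day. Three features of such data stand in the way. Prices are recorded with microstructure noise, different assets trade at different times, and the number $d$ of assets need not be small compared with the number $n$ of observations per asset.

For fixed $d$ the first two difficulties are well understood. Nonsynchronicity is handled by the estimator of Hayashi and Yoshida \cite{HY}, noise by pre-averaging \cite{JLMPV}, and both together by the methods of \cite{AFX,BNHLS,CKP,Koike}, among others. Noise lowers the optimal rate from $n^{-1/2}$ to $n^{-1/4}$ \cite{GJ}. Bibinger et al.\ \cite{BHMR} found the multivariate Cram\'er-Rao bound and attained it with matrix-valued weights.

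When $d$ grows, most results with noise rely on sparsity, either of the matrix itself \cite{WZ,TWZ} or of what remains after a few strong factors are removed \cite{DLX,CMZ}. In particular, Tao, Wang and Zhou \cite{TWZ} obtained the minimax rate for sparse matrices. For independent observations there is a second theory, which needs no sparsity and expresses the error through the eigenvalues alone \cite{Lounici,KL}. The work closest to ours is that of Christensen, Nielsen and Podolskij \cite{CNP}, who carried this theory over to It\^o processes. They proved a bound of order $\sqrt{r\log d/n}$ for the relative spectral error of the realized covariance, where $r$ is an effective rank, and they constructed an estimator of low-rank matrices which is minimax up to a logarithm. Their data are equidistant and free of noise. To our knowledge, the optimal rate with noise has remained unknown, even for a constant matrix of rank one.

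In this paper we determine the rate for every spectrum. Let $\eta^2$ be the noise variance, and suppose that the eigenvalues are at most $\lambda_1\geq\dots\geq\lambda_d$. Then the squared minimax error in the spectral norm is of order
\begin{equation}\label{intro}
\lambda_1\min\left\{\lambda_1,\ \frac1n\sum_l\lambda_l+\frac{\eta}{\sqrt n}\sum_l\sqrt{\lambda_l}+\rho\right\},
\qquad\text{where}\quad\rho=\frac{\eta^2d}{n}\sum_l\frac{\lambda_l}{\lambda_l+\rho}.
\end{equation}
The first sum is the term known from the noiseless theory, and the second corresponds to the Cram\'er-Rao bound of \cite{BHMR}. The fixed point $\rho$ appears in neither theory. It is the level below which the noise hides the eigenvectors. For example, if $\lambda_1=\eta=1$ and the rank is $r$, the error is of order $\sqrt r\,(n^{-1/4}+\sqrt{d/n})$ as long as $rd\leq n$. The usual estimators miss this rate by a power of $n$: for $r=1$ and $d=\sqrt n$ their error is at least of order $n^{-1/8}$, while $n^{-1/4}$ is attainable (Proposition \ref{single}).

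Our construction starts from an idea of Koike \cite{Koike}. He synchronizes two assets by next-tick interpolation before forming the pre-averaged Hayashi-Yoshida estimator of \cite{CKP}. The overlap of two windows can then essentially be read off from their indices, and the estimation error reduces to double stochastic integrals, even when the times are endogenous. He uses this to prove a central limit theorem. We apply the interpolation to all $d$ assets on one grid. The whole matrix estimator then becomes a bilinear form with scalar, non-random coefficients, so that it commutes with linear maps of the cross-section. We can therefore whiten it and project it, and in this way give each direction the window that suits its volatility, without losing the martingale structure of the error.

Several other tools are borrowed. We bound the double integrals by the variational method of Catoni and Giulini \cite{CG} and Zhivotovskiy \cite{Zh}, applied to exponential martingales. The directions come from a pilot estimator that resembles a randomized range finder \cite{HMT}, and the sum defining $\rho$ is the effective dimension of ridge regression \cite{CDV}. The lower bound uses the diagonalization of \cite{GJ}, together with a minimum-norm interpolation of the kind studied in \cite{BLLT}.

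Section \ref{setting} describes the model and the estimator, and Section \ref{main} states the main theorem. Section \ref{error} derives the upper bound from four auxiliary results. Section \ref{topics} gives explicit rates and treats estimators with a single window and Poisson sampling. The remaining proofs occupy Sections \ref{pflem}--\ref{pftopics}.

\section{The setting}\label{setting}

We write $M^*$ for the transpose of a matrix and $\mathsf s_1(M)\geq\mathsf s_2(M)\geq\cdots$ for its singular values. Their $\ell^p$-norm is the Schatten norm $\|M\|_p$. Thus $\|M\|:=\|M\|_\infty$ is the spectral norm and $\|M\|_2$ is the Frobenius norm. For a random matrix we put $\|M\|_{L^q}=E[\|M\|^q]^{1/q}$. Inequalities between symmetric matrices refer to the positive semidefinite order.

Let $W$ be a multidimensional Wiener process on a stochastic basis $(\Omega^{(0)},\mathcal F^{(0)},(\mathcal F^{(0)}_t),P^{(0)})$. The latent $d$-dimensional process and the matrix to be estimated are
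\[
X_t=X_0+\int_0^t\sigma_s(\dd W_s+\vartheta_s\dd s),\qquad
\Sigma=\int_0^1c_t\,\dd t,\qquad c_t=\sigma_t\sigma_t^*,
\]
where $\sigma$ and $\vartheta$ are predictable. Each component $X^l$ has its own increasing sequence of stopping times, and at each such time $t$ we observe $X^l_t+U^l_t$. The noise $U$ is defined on an extension of the basis. We set $U_t^l=0$ if the $l$-th component is not observed at $t$.

Throughout, $n$ is a power of two such that every component is observed at least once in each of the intervals
\begin{equation}\label{grid}
\left(\tfrac{i-1}{3n},\tfrac{i}{3n}\right],\qquad i=1,\dots,3n.
\end{equation}
Thus $1/n$ can be taken of the order of the longest duration. Let $\tau^l_i$ be the first observation time of the $l$-th component after $(i-1)/(3n)$. We split these next ticks into three subsamples:
\[
Y^a_i=\left(X^l_{\tau^l_{3i-2+a}}+U^l_{\tau^l_{3i-2+a}}\right)_{1\leq l\leq d},\qquad i=1,\dots,n,\quad a=0,1,2.
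\]
For a power of two $m\in[2,n]$, put $k=n/m$ and $B_b=((b-1)/m,b/m]$. The pre-averaged returns with triangular weights are
\[
\overline Y^a_b=\frac1k\sum_{i=(b-1)k+1}^{bk}(Y^a_{i+k}-Y^a_i),\qquad b=1,\dots,m-1.
\]
We identify such a sequence of vectors with the $d\times(m-1)$ matrix having them as columns. The $b$-th return depends on $B_b\cup B_{b+1}$ only. Hence one matrix $O=(1_{\{|b-b'|\leq1\}})_{b,b'}$ covers all overlaps, for all pairs of assets.

\begin{Def}[Pre-averaged Hayashi-Yoshida matrix]
The \textit{pre-averaged Hayashi-Yoshida matrix} and the \textit{pilot matrix} at resolution $m$ are
\[
PHY_m=\tfrac12\left\{\overline Y^1O(\overline Y^2)^*+\overline Y^2O(\overline Y^1)^*\right\},\qquad S_m=\overline Y^0(\overline Y^0)^*.
\]
\end{Def}

Compared with \cite{Koike}, we use a fixed grid in place of the refresh times, start a window only at every $k$-th tick, and take the two factors from different subsamples. The benefit of next-tick interpolation is the following exact representation.

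\begin{prop}\label{rep}
We have $\overline Y^a=u^a+z^a$ with
\[
u^a_b=\int_{B_b}(I-\overline D^a_t)\,\dd X_t+\int_{B_{b+1}}\overline D^a_t\,\dd X_t,\qquad
z^a_b=\overline U^a_{b+1}-\overline U^a_b,\qquad \overline D^a_t=\phi_tI+k^{-1}D^a_t.
\]
Here $\phi_t\in[0,1-1/k]$ is non-random, $D^a$ is predictable and diagonal with entries in $[0,1]$, and $\overline U^a_b$ is the average of the noise in $Y^a_i$ over $(b-1)k<i\leq bk$. If the sampling is synchronous, $D^a_t$ is a multiple of $I$.
\end{prop}

\begin{proof}
For $t\in((i-1)/n,i/n]\subset B_b$, let $D^a_t=\diag(1_{\{t\leq\tau^l_{3i-2+a}\}})_l$ and $\phi_t=b-i/k$. The process $D^a$ is predictable because next ticks are stopping times. The latent part of $Y^a_i$ is $X_{(i-1)/n}+\int_{(i-1)/n}^{i/n}D^a_t\dd X_t$. Its average over the $b$-th block is $X_{(b-1)/m}+\int_{B_b}\overline D^a_t\dd X_t$, and it remains to take differences.
\end{proof}

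We now combine the resolutions. Let $\eta>0$ be a bound on the noise level (see [N] below) and put
\[
\eps=\eta/\sqrt n,\qquad \mu_j=4^j\eps^2,\qquad j_n=\log_2n.
\]
Fix $\gamma\in(0,1)$ and a power of two $m_0\geq1/\gamma$, and let $\mathcal D$ be the set of powers of two in $[m_0,n]$. A pair $(m,\mu)\in\mathcal D\times(0,\infty)$ is called \textit{admissible} if
\begin{equation}\label{adm}
\mu\geq\ell_m:=\gamma^{-2}\eps^2m(m+d)\qquad\text{and}\qquad
\widehat\cN_m(\mu):=\tr\{S_m(S_m+\mu I)^{-1}\}\leq\gamma^2m.
\end{equation}
Let $(\widehat m,\widehat\rho)$ be an admissible pair with the smallest $\mu$. Write $S=S_{\widehat m}$, and let $\widehat\lambda_1\geq\dots\geq\widehat\lambda_d$ be its eigenvalues. For $1\leq j<j_n$, let $\Pi_j$ be the spectral projection of $S$ for the interval $(\widehat\rho\vee\mu_{j-1},\mu_j]$. Let $\Pi_{j_n}$ be the one for $(\widehat\rho\vee\mu_{j_n-1},\infty)$.

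\begin{Def}[Multi-window estimator]
We set $\widehat\Sigma=0$ if $n<m_0$, and otherwise
\[
\widehat\Sigma=\sum_{j,j'=1}^{j_n}\Pi_j\,PHY_{2^{j\wedge j'}}\,\Pi_{j'}.
\]
\end{Def}

In words, directions with pilot variance at most $\widehat\rho$ are discarded. The covariance of two remaining directions is estimated with the window that suits the less volatile one.

\section{Main results}\label{main}

Let $\lambda=(\lambda_1,\dots,\lambda_d)$ with $\lambda_1\geq\dots\geq\lambda_d\geq0$ and $\lambda_1>0$. Define
\[
\cN(\mu)=\sum_{l=1}^d\frac{\lambda_l}{\lambda_l+\mu},\qquad h(x)=\eps\sqrt x+\frac xn .
\]
Let $\rho>0$ be the unique solution of $\rho=\eps^2d\,\cN(\rho)$, and define $\delta=(\delta_1,\dots,\delta_d)$ by
\[
R_i=\rho+\sum_{l=1}^dh(\lambda_l\wedge\lambda_i),\qquad\delta_i=\sqrt{\lambda_i(\lambda_i\wedge R_i)}.
\]
Then $\delta_1^2$ is the quantity in \eqref{intro}, and each $\delta_i$ is nondecreasing in every $\lambda_l$. We shall often use the elementary bounds
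\begin{equation}\label{elem}
\mu\cN(\mu)\leq\sum_l\lambda_l\wedge\mu\leq2\mu\cN(\mu),\qquad
\sum_lh(\lambda_l\wedge\mu)\leq\eps\sqrt{2d\mu\cN(\mu)}+\frac{2\mu\cN(\mu)}n .
\end{equation}

Our conditions involve a constant $K\geq1$. The first two concern the latent process and are to hold almost surely.
\begin{enumerate}
\item[{[A1]}] $\int_0^1|\vartheta_t|^2\dd t\leq K$.
\item[{[A2]}] There is a non-random matrix $Q\neq0$ with $c_t\leq Q\leq K\Sigma$ for all $t\in[0,1]$ and $\mathsf s_i(Q)\leq\lambda_i$ for all $i$.
\end{enumerate}
The other two concern the observations.
\begin{enumerate}
\item[{[A3]}] The sampling is synchronous, or $\lambda_1\leq Kn\eta^2$.
\item[{[N]}] Given $\mathcal F^{(0)}$, the vectors $U_t$ at distinct observation times are independent, and $E[e^{x^*U_t}|\mathcal F^{(0)}]\leq e^{\eta^2|x|^2/2}$ for all $x\in\mathbb R^d$.
\end{enumerate}

\begin{rmk}
The matrix $Q$ is unknown and may be singular. Condition [A2] allows leverage and requires no continuity of the volatility. It covers, for instance, factor models with constant loadings whose factor and residual covariances stay within constant multiples of non-random matrices. If $\eta$ is fixed and the individual variances are bounded, [A3] holds whenever $d=O(n)$.
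\end{rmk}

For the lower bound we use the \textit{Gaussian model}. In it $X=\Sigma^{1/2}W$ with a non-random $\Sigma$, all components are observed at the times $i/(3n)$, and the errors are independent $N(0,\eta^2)$ variables. This model satisfies all four conditions if $\Sigma\neq0$ and $\mathsf s_i(\Sigma)\leq\lambda_i$ for all $i$.

\begin{thm}\label{mainthm}
\begin{enumerate}[\normalfont(a)]
\item Let $\alpha\in(0,1)$. There are $\gamma$, $m_0$ and $C$, depending only on $K$ and $\alpha$, such that under $[\mathrm A1]$--$[\mathrm A3]$ and $[\mathrm N]$
\[
P\left(\|\widehat\Sigma-\Sigma\|_p\leq C\|\delta\|_{\ell^p}\ \text{for all }p\in[1,\infty]\right)\geq1-\alpha.
\]
\item There is a universal constant $\kappa>0$ with the following property. For all $n,d,\eta,\lambda$, every $p\in[2,\infty]$ and every estimator $\widetilde\Sigma$, there is $\Sigma\neq0$ with $\mathsf s_i(\Sigma)\leq\lambda_i$ for all $i$ such that, in the Gaussian model,
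\[
P\left(\|\widetilde\Sigma-\Sigma\|_p\geq\kappa\|\delta\|_{\ell^p}\right)\geq\frac1{200}.
\]
\end{enumerate}
\end{thm}

Hence $\|\delta\|_{\ell^p}$ is the minimax rate for $2\leq p\leq\infty$. One estimator, which depends on neither $\lambda$ nor $p$, attains it. Part (a) is proved in the next section and part (b) in Section \ref{pflower}.

\begin{rmk}
If [A3] fails, part (a) can be applied with $\eta^2$ enlarged to $\lambda_1/n$, but we do not claim that the resulting bound is sharp. Theorem \ref{trace} below gives a sharp rate over a coarser class without [A2] and [A3].
\end{rmk}

\section{Singular values of the estimation error}\label{error}

We begin with some reductions. By monotonicity of $\delta$ we may take $\lambda_i=\mathsf s_i(Q)$. We may assume $n\geq m_0$, since otherwise $\widehat\Sigma=0$ and $\delta_i^2\geq\lambda_i^2/m_0$. We may also assume $\vartheta=0$. Indeed, the equivalent measure $P_0$ that removes the drift by Girsanov's theorem leaves the conditional law of the noise unchanged, and [A1] and the Schwarz inequality give $P(A)\leq e^{K/2}P_0(A)^{1/2}$ for every event $A$. These reductions are in force here and in Sections \ref{pflem}--\ref{pfblocks}, where $C$ denotes constants depending at most on $K$.

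For $r\geq1$, let $\mathcal A(r)$ be the set of predictable matrix processes $F$ with $\|F_t\|\leq1$ and $\|F_t\|_2^2\leq r$. We write $F[b]=\int_{B_b}F_t\dd W_t$ for $1\leq b\leq m$, and $F[b]=0$ for other $b$. Put $\omega(x)=\sqrt x+x$. The first lemma bounds the latent part of the error without reference to $d$.

\begin{lem}\label{signal}
Let $q,r\geq1$ and $F,G,F',G'\in\mathcal A(r)$. Put $u_b=F[b]+G[b+1]$ and $u'_b=F'[b]+G'[b+1]$ for $1\leq b<m$. Then, with a universal constant $C$,
\begin{enumerate}[\normalfont(a)]
\item $\|uOu'^*-\int_0^1(F_t+G_t)(F'_t+G'_t)^*\dd t\|_{L^q}\leq C\omega((r+q)/m)$,
\item $\|uu^*-\int_0^1(F_tF_t^*+G_tG_t^*)\dd t\|_{L^q}\leq C\omega((r+q)/m)$,
\item $\|\tr\{uu^*-\int_0^1(F_tF_t^*+G_tG_t^*)\dd t\}\|_{L^2}\leq Cr/\sqrt m$.
\end{enumerate}
\end{lem}

The two integrands of $u^a$ in Proposition \ref{rep} add up to $\sigma$. The centering in (a) is therefore $\Sigma$, whatever the sampling times are. The second lemma deals with the noise.

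\begin{lem}\label{noise}
Suppose $[\mathrm N]$. Fix $a$, and let $\mathcal G^a$ be generated by $\mathcal F^{(0)}$ and the two other subsamples. Let $q,r\geq1$, let $V$ be a $\mathcal G^a$-measurable orthogonal projection of rank at most $r$, and let $u$ be a $\mathcal G^a$-measurable $d\times(m-1)$ matrix. Then, with a universal constant $C$,
\[
\|Vz^a\|_{L^q}\leq C\eps\sqrt{m(m+r+q)},\qquad
\|VuO(z^a)^*V\|_{L^q}\leq C\eps\sqrt{m(r+q)}\,\|Vu\|_{L^q}.
\]
\end{lem}

Both lemmas are proved in Section \ref{pflem}. Condition [A3] enters only through the decomposition
\begin{equation}\label{split}
\overline D^a\sigma=\phi^a\sigma+\Gamma^a,\qquad
\|\Gamma^a_t\|^2\leq K\eps^2m^2,\qquad\|\Gamma^a_t\|_2^2\leq K\eps^2m^2\,\frac{\tr Q}{\lambda_1},
\end{equation}
where $\phi^a$ is a predictable scalar in $[0,1]$. For synchronous sampling we take $\Gamma^a=0$. Otherwise we take $\Gamma^a=k^{-1}D^a\sigma$ and note that $\lambda_1/k^2\leq K\eps^2m^2$.

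The next result, proved in Section \ref{pfpilot}, says that the pilot matrix describes $Q$ correctly above the level $\widehat\rho$, and that this level is not too high.

\begin{prop}\label{pilot}
Suppose $[\mathrm A2]$, $[\mathrm A3]$ and $[\mathrm N]$. There are $\gamma$, $m_0$ and $C_\alpha$, depending only on $K$ and $\alpha$, such that the event $\Omega_0$ on which
\begin{equation}\label{loewner}
Q\leq8KS+\widehat\rho I,\qquad S\leq3Q+\tfrac12\widehat\rho I,\qquad\cN(\widehat\rho)\leq\widehat m
\end{equation}
and
\begin{equation}\label{rhohat}
\lambda_i\wedge\widehat\rho\leq C_\alpha R_i\qquad\text{for all }i
\end{equation}
has probability at least $1-\alpha/2$.
\end{prop}

Put $P_j=\sum_{j'\geq j}\Pi_{j'}$ and $E_j=PHY_{2^j}-\Sigma$. Let $L_i$ be the projection onto the eigenvectors of $S$ belonging to $\widehat\lambda_i,\dots,\widehat\lambda_d$. The projections $\Pi_j$, $P_j$ and $L_i$ all commute. The following bound is proved in Section \ref{pfblocks}.

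\begin{prop}\label{blocks}
Suppose $[\mathrm A2]$, $[\mathrm A3]$ and $[\mathrm N]$. For every $i$, the variable $\Xi_i=1_{\Omega_0}\sum_j\|L_i\Pi_jE_jP_jL_i\|^2$ satisfies $\|\Xi_i\|_{L^i}\leq C\delta_i^2$.
\end{prop}

\begin{proof}[\upshape\bfseries Proof of Theorem \ref{mainthm}(a)]
Write $\widehat\Sigma-\Sigma=M-M'$, where
\[
M=\sum_j\Pi_jE_jP_j+\sum_jP_{j+1}E_j\Pi_j,\qquad M'=\Sigma-P_1\Sigma P_1 .
\]
For any matrix $A$, the rank of $A-L_iAL_i$ is at most $2i-2$, so $\mathsf s_{2i-1}(A)\leq\|L_iAL_i\|$. The $\Pi_j$ have orthogonal ranges and the $E_j$ are symmetric. Hence $\mathsf s_{2i-1}(M)\leq2\sqrt{\Xi_i}$ on $\Omega_0$. By Proposition \ref{blocks} and the Markov inequality,
\[
P(\Xi_i>tC\delta_i^2\text{ for some }i)\leq\sum_{i\geq1}t^{-i}=\alpha/2\qquad\text{for }t=1+2/\alpha.
\]

Next we bound $M'$ on $\Omega_0$. By \eqref{loewner} we have $\widehat\lambda_i\leq3\lambda_i+\widehat\rho/2$, and therefore
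\[
\|Q^{1/2}(I-P_1)\|^2\leq C\widehat\rho,\qquad\|Q^{1/2}L_i\|^2\leq C(\lambda_i+\widehat\rho).
\]
Since $\Sigma\leq Q$, this gives $\mathsf s_{2i-1}(M')\leq2\|(I-P_1)\Sigma L_i\|\leq C\sqrt{\widehat\rho(\lambda_i+\widehat\rho)}$. We also have $\mathsf s_{2i-1}(M')\leq\mathsf s_i(\Sigma)+\mathsf s_i(P_1\Sigma P_1)\leq2\lambda_i$. The two bounds together give $\mathsf s_{2i-1}(M')^2\leq C\lambda_i(\lambda_i\wedge\widehat\rho)$, which is at most $C(1\vee C_\alpha)\delta_i^2$ by \eqref{rhohat}. The theorem follows because $\|A\|_p\leq2\|(\mathsf s_{2i-1}(A))_i\|_{\ell^p}$.
\end{proof}

\section{Some consequences and examples}\label{topics}

\subsection{Explicit rates}

Suppose that $\lambda_1=\dots=\lambda_r$ and that the other $\lambda_l$ vanish. Then $\rho\wedge\lambda_1\asymp(\eps^2dr)\wedge\lambda_1$, so the minimax rate for matrices of rank at most $r$ is
\begin{equation}\label{rank}
r^{1/p}\lambda_1\min\left\{1,\ \frac rn+\frac{r\eta}{\sqrt{n\lambda_1}}+\frac{rd\eta^2}{n\lambda_1}\right\}^{1/2}.
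\end{equation}
For $r=d$ and $\lambda_1=\eta=1$, the spectral rate is $1\wedge(d/\sqrt n)^{1/2}$. This agrees with the familiar rule that noise reduces the sample size to $\sqrt n$. For bounded $r$ that rule is too pessimistic, because the rate stays at $n^{-1/4}$ up to $d=\sqrt n$. For finitely many strong factors, with $\lambda_1=d$ and $\eta=1$, the relative error is $n^{-1/2}+(nd)^{-1/4}$. In this case a large cross-section removes the effect of the noise.

As a second example, take $\lambda_l=l^{-\beta}$ with $\beta>2$, $\eta=1$ and $d\leq n$. Then $\cN(\mu)\asymp d\wedge\mu^{-1/\beta}$ for bounded $\mu$, and $\rho\asymp(d^2/n)\wedge(d/n)^{\beta/(\beta+1)}$. When the first of these two terms is the smaller, both are at most $n^{-1/2}$. The spectral rate is therefore
\[
n^{-1/4}+(d/n)^{\beta/(2\beta+2)}.
\]

\subsection{Estimators with a single window}

If only the largest eigenvalue and the trace of $c_t$ are restricted, as in \cite{CNP}, one window is enough. The volatility may then be otherwise arbitrary, and [A3] is not needed.

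\begin{thm}\label{trace}
Let $1\leq r\leq d$, $\bar\lambda>0$ and $\theta=r/n+\eps\sqrt{rd/\bar\lambda}$. Consider the models satisfying $[\mathrm A1]$, $[\mathrm N]$, $\|c_t\|\leq\bar\lambda$ and $\tr c_t\leq r\bar\lambda$. Over this class the minimax rate in the spectral norm, in the sense of Theorem \ref{mainthm}, is $\bar\lambda\sqrt{1\wedge\theta}$. For $\theta\leq1/2$ it is attained by $PHY_m$, where $m$ is the largest power of two not exceeding $r/\theta$.
\end{thm}

The upper bound also holds for $\eta=0$. It then equals $\bar\lambda\sqrt{r/n}$, which is the spectral bound of \cite{CNP} without the factor $\sqrt{\log d}$ and for nonsynchronous, endogenous times.

For a general spectrum a single window is not enough. The next result covers realized kernels, multiscale estimators and pre-averaging estimators with any non-random bandwidth common to all entries.

\begin{prop}\label{single}
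Consider the Gaussian model with $d\geq2$ and observations $Y_1,\dots,Y_{3n}$. Let $\widetilde\Sigma=\sum_{i,j}w_{ij}Y_iY_j^*+M_0$, with non-random scalars $w_{ij}=w_{ji}$ and a non-random matrix $M_0$. Then for $\Sigma=e_1e_1^*$ or $\Sigma=\frac12e_1e_1^*$ we have
\[
P\left(\|\widetilde\Sigma-\Sigma\|^2\geq\kappa(1\wedge\eps\sqrt d)\right)\geq\kappa,
\]
where $\kappa>0$ is universal.
\end{prop}

By \eqref{rank}, the squared error of $\widehat\Sigma$ in this example is at most of order $n^{-1}+\eps+\eps^2d$. The two results of this subsection are proved in Section \ref{pftopics}.

\subsection{Poisson sampling}

Suppose that each component is observed at the jump times of a Poisson process with intensity at least $M$, where $M\geq48\log(dM)$. The processes may be dependent. Let $n$ be the largest power of two with $M/(3n)\geq16\log(dM)$, and put $L=\lceil M/(6n)\rceil$. By the Chernoff bound, with probability at least $1-1/(dM)$ every component has at least $L$ ticks in each interval \eqref{grid}.

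Use the average of the first $L$ ticks in place of the first tick. For the analysis, replace any missing tick by a noiseless observation at the end of its interval. Proposition \ref{rep} remains true, with $D^a$ an average of indicators, and $\eta^2$ is replaced by $\eta^2/L$. The proofs of the upper bounds use nothing else about the data. They therefore apply with $\eps^2=\eta^2/(nL)\asymp\eta^2/M$ and an additional failure probability $1/(dM)$. The logarithm in $n$ affects only [A3] and the term $x/n$ of $h(x)$.

\section{Proof of Lemmas \ref{signal} and \ref{noise}}\label{pflem}

For a positive semidefinite matrix $A$, put $|A|_r=\|A\|+r^{-1}\tr A$. The following lemma holds in all dimensions.

\begin{lem}\label{variational}
Let $q,r\geq1$ and $F\in\mathcal A(r)$. Let $e$ be a predictable vector process with $\int_0^1|e_t|^2\dd t<\infty$. Put $M=\int_0^1e_t(F_t\dd W_t)^*$ and $v=|\int_0^1e_te_t^*\dd t|_r$. Then $\|M\|_{L^q}\leq2\sqrt{(r+q)\|v\|_{L^q}}$.
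\end{lem}

\begin{proof}
Fix $\theta>0$, and for non-random vectors $x,y$ set
\[
f(x,y)=\theta x^*My-\frac{\theta^2}2\int_0^1(x^*e_t)^2|F_t^*y|^2\dd t .
\]
Then $e^{f(x,y)}$ is the terminal value of an exponential local martingale, so its expectation is at most one. Let $\pi$ be the centered Gaussian law of $(x,y)$ with covariance $r^{-1}I$, and put $\mathcal E=\int e^f\dd\pi$. Then $E[\mathcal E]\leq1$.

For unit vectors $x_0,y_0$, let $\pi'$ be $\pi$ shifted by $(x_0,y_0)$. Its relative entropy with respect to $\pi$ is $r$, so Jensen's inequality gives $\int f\dd\pi'\leq r+\log\mathcal E$. On the other hand,
\[
\int f\dd\pi'=\theta x_0^*My_0-\frac{\theta^2}2\int_0^1\left\{(x_0^*e_t)^2+\frac{|e_t|^2}r\right\}\left\{|F_t^*y_0|^2+\frac{\|F_t\|_2^2}r\right\}\dd t\geq\theta x_0^*My_0-\theta^2v .
\]
These inequalities hold pathwise for all $x_0,y_0$. Thus $\|M\|\leq\theta v+(r+\log_+\mathcal E)/\theta$. Since $P(\log\mathcal E>t)\leq e^{-t}$, we have $\|\log_+\mathcal E\|_{L^q}\leq q$. Now take $L^q$-norms and minimize over $\theta$.
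\end{proof}

\begin{proof}[\upshape\bfseries Proof of Lemma \ref{signal}]
Let
\[
\Phi=\sup_{F\in\mathcal A(r)}\left\|\,\Bigl|\sum_bF[b]F[b]^*\Bigr|_r\right\|_{L^q},
\]
which is finite by the Burkholder-Davis-Gundy inequality. For $F\in\mathcal A(r)$ we consider two kinds of processes $e$, defined for $t\in B_b$ by
\[
e_t=\int_{(b-1)/m}^tF_s\dd W_s\qquad\text{or}\qquad e_t=F[b-l]\quad(l\geq1).
\]
For the first kind, $\int_0^1e_te_t^*\dd t=\int_0^{1/m}\sum_bF^s[b]F^s[b]^*\dd s$, where $F^s\in\mathcal A(r)$ is $F$ restricted to the initial piece of length $s$ of each block. For the second kind, $\int_0^1e_te_t^*\dd t\leq m^{-1}\sum_bF[b]F[b]^*$. In both cases $\|v\|_{L^q}\leq\Phi/m$. Lemma \ref{variational} therefore gives, for every $F'\in\mathcal A(r)$,
\begin{equation}\label{double}
\left\|\int_0^1e_t(F'_t\dd W_t)^*\right\|_{L^q}\leq2\sqrt{(r+q)\Phi/m}.
\end{equation}
The trace of this integral is $\int_0^1|e_t|\,(|e_t|^{-1}e_t^*F'_t)\dd W_t$. By Lemma \ref{variational} in dimension one, its $L^q$-norm is at most $2\sqrt{2(1+q)r\Phi/m}$.

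By integration by parts, $\sum_bF[b]F[b]^*$ is the sum of $\int_0^1F_tF_t^*\dd t$, an integral as in \eqref{double}, and its transpose. Hence $\Phi\leq2+C\sqrt{(r+q)\Phi/m}$, which implies $\Phi\leq C\{1+(r+q)/m\}$. We insert this into \eqref{double} and obtain, for every integer $l$,
\begin{equation}\label{lag}
\left\|\sum_bF[b]F'[b+l]^*-1_{\{l=0\}}\int_0^1F_tF_t'^*\dd t\right\|_{L^q}\leq C\omega\left(\frac{r+q}m\right).
\end{equation}
Here we use the second kind of $e$ for $l\neq0$, and integration by parts with the first kind for $l=0$.

Now set $F$ and $F'$ equal to zero on $B_m$, and $G$ and $G'$ equal to zero on $B_1$. This leaves $u$ and $u'$ unchanged and allows $b$ to run over all integers. It changes the time integrals in the lemma by at most $C/m$ in norm and $Cr/m$ in trace. The matrix $uOu'^*$ is then a sum of twelve expressions as in \eqref{lag}, and each of the pairs $(F,F')$, $(F,G')$, $(G,F')$, $(G,G')$ occurs exactly once with $l=0$. This proves (a). In $uu^*$ only $(F,F)$ and $(G,G)$ occur with $l=0$, which proves (b). Finally, the trace of each stochastic integral has second moment at most $E\int_0^1|e_t|^2\dd t\leq r/m$, which proves (c).
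\end{proof}

\begin{proof}[\upshape\bfseries Proof of Lemma \ref{noise}]
Different next-tick vectors use the noise at disjoint sets of times. By [N], given $\mathcal G^a$, the columns of $\overline U^a$ are therefore independent and sub-Gaussian with variance proxy $\eta^2/k=\eps^2m$. Moreover $z^a=\overline U^a\nabla$ for a matrix $\nabla$ with $\|\nabla\|\leq2$, and $\|O\|\leq3$. So for fixed unit vectors $x,y$, the variables $x^*Vz^ay$ and $x^*VuO(z^a)^*Vy$ are conditionally sub-Gaussian, with variance proxies $4\eps^2m$ and $36\eps^2m\|Vu\|^2$ respectively.

The norm of a matrix is at most twice the maximum of its bilinear form over $1/4$-nets of the two unit spheres. In dimension $s$ such a net can be chosen with at most $9^s$ points. The relevant dimensions are $r$ and $m-1$ for the first matrix, and $r$ and $r$ for the second. A union bound and integration of the tails give the result.
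\end{proof}

\section{Proof of Proposition \ref{pilot}}\label{pfpilot}

In this section the constants $C$ do not depend on $\gamma$ or $m_0$. Fix $m\in\mathcal D$. Using \eqref{split}, write $\overline Y^0=x+w$, where
\[
x_b=((1-\phi^0)\sigma)[b]+(\phi^0\sigma)[b+1],\qquad w_b=\Gamma^0[b+1]-\Gamma^0[b]+z^0_b .
\]
Then
\begin{equation}\label{xw}
\tfrac12xx^*-ww^*\leq S_m\leq2xx^*+2ww^*.
\end{equation}
By [A2], the matrix $\Sigma'=\int_0^1\{(1-\phi^0_t)^2+(\phi^0_t)^2\}c_t\dd t$ satisfies $Q/(2K)\leq\Sigma'\leq Q$.

\begin{proof}[\upshape\bfseries Proof of \eqref{loewner}]
Let $\nu$ be the smallest $\mu\geq\ell_m$ with $\cN(\mu)\leq\gamma m$, and put $T=(Q+\nu I)^{-1/2}$. The integrands of $Tx$ belong to $\mathcal A(\gamma m)$. We apply Lemma \ref{signal}(b) with $q=\gamma m$ and Lemma \ref{signal}(c) to $Tx$. We treat $w$ by Lemma \ref{signal}(b) and Lemma \ref{noise}, with $r=d$ and $q=m$. The Markov inequality then shows that
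\[
\|T(xx^*-\Sigma')T\|\leq C\sqrt\gamma,\qquad
|\tr\{T(xx^*-\Sigma')T\}|\leq\gamma^2m,\qquad
\|w\|^2\leq C\eps^2m(m+d)\leq C\gamma^2\nu,
\]
except on an event of probability at most $e^{-\gamma m}+2e^{-m}+C/(\gamma^2m)$. The sum of these probabilities over $m\in\mathcal D$ is at most $C/(\gamma^2m_0)$. We work outside all these events.

By \eqref{xw},
\[
\frac Q{4K}-C\sqrt\gamma\,(Q+\nu I)\leq S_m\leq2Q+C\sqrt\gamma\,(Q+\nu I).
\]
If $\gamma$ is small enough in terms of $K$, it follows that
\begin{equation}\label{atnu}
Q\leq8KS_m+\nu I,\qquad S_m\leq3Q+\tfrac12\nu I .
\end{equation}

We claim that every admissible pair $(m,\mu)$ has $\mu\geq\nu$. This is clear if $\nu=\ell_m$. Otherwise $\cN(\nu)=\gamma m$, so that $\tr(T\Sigma'T)\geq\gamma m/(2K)$. We also have $S_m+\nu I\leq3T^{-2}$ and $\tr(Tww^*T)\leq m\|w\|^2/\nu\leq C\gamma^2m$. Hence
\[
\widehat\cN_m(\nu)\geq\frac13\tr(TS_mT)\geq\frac{\gamma m}{12K}-C\gamma^2m>\gamma^2m
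\]
for small $\gamma$. Since $\widehat\cN_m$ is nonincreasing, the claim follows.

Applying the claim and \eqref{atnu} to $(\widehat m,\widehat\rho)$ gives \eqref{loewner}. We now fix $\gamma$, and then choose $m_0$ with $C/(\gamma^2m_0)\leq\alpha/4$.
\end{proof}

\begin{proof}[\upshape\bfseries Proof of \eqref{rhohat}]
Let $A\geq m_0\vee3\gamma^{-2}$ be a large constant. Let $m$ be the largest element of $\mathcal D$ not exceeding $A(\cN(\rho)+1)$, and put
\[
\rho'=\inf\{t>0:\cN(t)\leq n/A\},\qquad\mu=A^3(\rho+\eps^2d)+\rho'.
\]
We show that $(m,\mu)$ is admissible with high probability. Since $m\leq2Ad$ and $\eps^2md\leq A(\rho+\eps^2d)$, we have $\mu\geq\ell_m$. Either $m=n$ or $m>A\cN(\rho)/2$, and in both cases $\cN(\mu)\leq2m/A$.

By \eqref{xw}, $E[S_m]\leq2Q+Q'$, where $Q'=2E[ww^*]$ has trace at most $C\eps^2m^2d$. The map $M\mapsto\tr\{M(M+\mu I)^{-1}\}$ is concave and increasing on positive semidefinite matrices. Therefore
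\[
E[\widehat\cN_m(\mu)]\leq\tr\{(2Q+Q')(2Q+Q'+\mu I)^{-1}\}\leq2\cN(\mu)+\frac{\tr Q'}\mu\leq\frac{Cm}A .
\]
If $A$ is large enough in terms of $K$ and $\alpha$, the Markov inequality shows that $(m,\mu)$ is admissible with probability at least $1-\alpha/4$. In that case $\widehat\rho\leq\mu$.

It remains to compare $\lambda_i\wedge\mu$ with $R_i$. If $\rho\leq\lambda_1$, then $\cN(\rho)\geq1/2$ and so $\eps^2d\leq2\rho$. Thus $\lambda_i\wedge\eps^2d\leq2\rho$ in every case. Finally, if $t=\lambda_i\wedge\rho'$ is positive, then $\cN(t)\geq n/A$, and \eqref{elem} gives $t\leq An^{-1}\sum_l\lambda_l\wedge\lambda_i\leq AR_i$.
\end{proof}

\section{Proof of Proposition \ref{blocks}}\label{pfblocks}

Fix $i$, and put $\Lambda=24\lambda_i$ and $q=2i$. Only those $j$ for which $\Omega_{ij}=\Omega_0\cap\{\Pi_jL_i\neq0\}$ is nonempty contribute to $\Xi_i$. Fix such a $j$ and write
\[
m=2^j,\qquad\Pi=1_{\Omega_{ij}}\Pi_jL_i,\qquad V=1_{\Omega_{ij}}P_jL_i .
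\]
Both projections are functions of the subsample $a=0$. Put $\mu=\mu_j$ if $j<j_n$ and $\mu=\Lambda$ if $j=j_n$, and let $T=(Q+\mu I)^{-1/2}$.

We first collect the consequences of \eqref{loewner} on $\Omega_{ij}$. Whenever $\widehat\lambda_l>\widehat\rho$, we have $\widehat\lambda_l\leq6\lambda_l$. Since $\widehat\lambda_i>\widehat\rho\vee\mu_{j-1}$, it follows that $\eps^2m^2=\mu_j\leq\mu\leq\Lambda$. We have $S\leq\mu I$ on the range of $\Pi$ and $S\leq\Lambda I$ on the range of $V$. In particular $\widehat\rho<\mu$, and
\begin{equation}\label{whiten}
\|T^{-1}\Pi\|^2\leq C\mu,\qquad\|T^{-1}V\|^2\leq C\Lambda .
\end{equation}
Next, $\widehat m\leq m$. This is trivial for $j=j_n$, and for $j<j_n$ it follows from $\eps^2\widehat m^2\leq\widehat\rho<\mu_j$. Hence
\begin{equation}\label{dims}
i/25\leq\cN(\Lambda)\leq\cN(\mu)\leq\cN(\widehat\rho)\leq\widehat m\leq m .
\end{equation}
Every eigenvalue $\widehat\lambda_l$ belonging to $P_j$ has $\lambda_l>\mu_j/24$, and the rank of $S$ is less than $\widehat m$. So the rank of $V$ is at most $r'=(25\cN(\mu_j))\wedge m$, and \eqref{dims} gives $q\leq50r'$.

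Now decompose
\[
\overline Y^1O(\overline Y^2)^*-\Sigma=\{u^1O(u^2)^*-\Sigma\}+\overline Y^1O(z^2)^*+z^1O(u^2)^* .
\]
Because $\mu\leq24\lambda_1$, we have $\tr Q/\lambda_1\leq25\cN(\mu)$. By \eqref{split} and $\eps^2m^2\leq\mu$, the integrands of $Tu^a$ therefore belong to $(1+\sqrt K)\mathcal A(r)$ with $r=25\cN(\mu)$. They add up to $T\sigma$. By \eqref{dims}, $q\leq2r\leq50m$. Lemma \ref{signal} thus gives
\[
\|T\{u^1O(u^2)^*-\Sigma\}T\|_{L^q}\leq C\sqrt{\cN(\mu)/m},\qquad\|Tu^a\|_{L^q}\leq C .
\]
By \eqref{whiten} and Lemma \ref{noise} we get $\|Vu^a\|_{L^q}\leq C\sqrt\Lambda$ and $\|Vz^a\|_{L^q}\leq C\eps m\leq C\sqrt\Lambda$. A second application of Lemma \ref{noise} yields
\[
\|V\overline Y^1O(z^2)^*V\|_{L^q}+\|Vz^1O(u^2)^*V\|_{L^q}\leq C\eps\sqrt{mr'\Lambda}.
\]
The same bounds hold with the subsamples $1$ and $2$ exchanged. Since $\Pi=\Pi V$, we conclude from \eqref{whiten} that
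\[
\|\Pi E_jV\|_{L^q}^2\leq C\lambda_i\left\{\frac{\mu\cN(\mu)}m+\eps\sqrt{\mu_j}\,\cN(\mu_j)\right\}.
\]

For $j<j_n$ the two terms in braces are equal. For $j=j_n$ the first is at most $24n^{-1}\sum_l\lambda_l\wedge\lambda_i$. Moreover, the numbers $\sqrt{\mu_j}$ form a geometric sequence, so
\[
\sum_{j:\mu_j\leq\Lambda}\sqrt{\mu_j}\,\cN(\mu_j)\leq\sum_l\sum_{j:\mu_j\leq\Lambda}\sqrt{\mu_j}\left(1\wedge\frac{\lambda_l}{\mu_j}\right)\leq C\sum_l\sqrt{\lambda_l\wedge\lambda_i}.
\]
The Minkowski inequality now gives $\|\Xi_i\|_{L^i}\leq C\lambda_iR_i$.

Finally, if some $\Omega_{ij}$ is nonempty, then \eqref{adm} and \eqref{dims} show that $\cN(\Lambda)\leq n$ and $\eps^2d\,\cN(\Lambda)\leq\eps^2d\,\widehat m\leq\widehat\rho<\Lambda$. Hence $\rho<\Lambda$, and \eqref{elem} gives $R_i\leq C\lambda_i$. So either $\Xi_i=0$ or $\lambda_iR_i\leq C\delta_i^2$.\hfill$\Box$

\section{Proof of Theorem \ref{mainthm}(b)}\label{pflower}

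In this section $C$ and $\kappa$ denote universal positive constants. Put $N=3n$, and let $Y_1,\dots,Y_N$ be the observations, with $Y_0=0$. As in \cite{GJ}, an orthogonal transformation in the time index turns the increments $\sqrt N(Y_i-Y_{i-1})$ into independent vectors
\begin{equation}\label{seq}
Z_j\sim N(0,\Sigma+v_jI),\qquad v_j=4N\eta^2\sin^2\frac{(2j-1)\pi}{2(2N+1)}\geq\frac{\eps^2j^2}7,\qquad j=1,\dots,N.
\end{equation}
Let $V=\diag(v_1,\dots,v_N)$. For $x>0$,
\begin{equation}\label{resolvent}
\tr(V+xI)^{-1}\leq C\min\left\{\frac nx,\frac1{\eps\sqrt x}\right\}\leq\frac C{h(x)}.
\end{equation}
Let $\bar\rho$ be the unique solution of
\begin{equation}\label{rhobar}
\cN(\bar\rho)=\min\{\bar\rho/(\eps^2d),\,8N\}.
\end{equation}
Then $\bar\rho\geq\rho$. The following lemma is the source of the term $\rho$. It shows that the other factors can imitate a given factor at all low frequencies, which are the least noisy ones.

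\begin{lem}\label{hide}
Let $\zeta^k$, for odd $k\leq d$, be independent standard Gaussian vectors in $\mathbb R^N$. Fix an odd $i$, and put $M_i=V+d^{-1}\sum_{k\neq i}(\lambda_k\wedge\bar\rho)\zeta^k(\zeta^k)^*$. Then $E[(\zeta^i)^*M_i^{-1}\zeta^i]\leq Cd/\bar\rho$.
\end{lem}

\begin{proof}
Write $\cN=\cN(\bar\rho)$. If $\cN<16$, then $\cN=\bar\rho/(\eps^2d)$, and the expectation is at most $\tr V^{-1}\leq C\eps^{-2}\leq Cd/\bar\rho$. So assume $\cN\geq16$, and put $m=\lfloor\cN/8\rfloor\leq N$.

Let $a_k=\lambda_k\wedge\bar\rho$, and let $A$ be the matrix with columns $\sqrt{a_k}\zeta^k$ for odd $k\neq i$. By \eqref{elem} and the monotonicity of $(\lambda_k)$, the sum of these $a_k$ is at least $\bar\rho(\cN/2-1)$. The ridge identity reads
\begin{equation}\label{ridge}
(\zeta^i)^*M_i^{-1}\zeta^i=\min_y\left\{|V^{-1/2}(\zeta^i-Ay)|^2+d|y|^2\right\}.
\end{equation}
Let $A_m$ consist of the first $m$ rows of $A$; it has rank $m$ almost surely. Take for $y$ the shortest vector such that $\zeta^i-Ay$ vanishes in its first $m$ coordinates. Then
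\[
E|y|^2=E\tr(A_mA_m^*)^{-1}=mE[\Delta^{-2}],
\]
where $\Delta$ is the distance from the first row of $A_m$ to the span of the others.

Given the other rows, $\Delta^2$ has the law of $\sum_kb_k\chi_k^2$, with independent standard Gaussian $\chi_k$ and $0\leq b_k\leq\bar\rho$. The sum $\bar b=\sum_kb_k$ is at least $\bar\rho(\cN/2-m)$. By concavity of the logarithm, the conditional expectation of $\Delta^{-2}$ is
\[
\int_0^\infty\prod_k(1+2b_ks)^{-1/2}\dd s\leq\int_0^\infty(1+2\bar\rho s)^{-\bar b/(2\bar\rho)}\dd s=\frac1{\bar b-2\bar\rho}\leq\frac4{\bar\rho\cN}.
\]
Hence $E|y|^2\leq1/\bar\rho$.

The remaining rows of $A$ and coordinates of $\zeta^i$ are independent of $y$. So each remaining coordinate of $\zeta^i-Ay$ has second moment at most $1+\bar\rho E|y|^2\leq2$. The first term in \eqref{ridge} thus has expectation at most $2\sum_{j>m}v_j^{-1}$. This sum is empty if $m=N$. Otherwise $\cN=\bar\rho/(\eps^2d)$, and the sum is at most $C/(\eps^2m)\leq Cd/\bar\rho$.
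\end{proof}

\begin{proof}[\upshape\bfseries Proof of Theorem \ref{mainthm}(b)]
For $\theta\in(0,1]$, replacing $\lambda$ by $\theta\lambda$ multiplies $\rho$, and hence each $\delta_i$, by at least $\theta$. It therefore suffices to find $\Sigma$ with $\mathsf s_i(\Sigma)\leq C\lambda_i$.

\textit{Step 1: the largest eigenvalue.} Let $\delta_0^2=\lambda_1(\lambda_1\wedge h(\lambda_1))$. Compare $\Sigma=\lambda_1e_1e_1^*$ with $\Sigma=(\lambda_1+\kappa\delta_0)e_1e_1^*$. By \eqref{seq} and \eqref{resolvent}, the relative entropy between the two laws is at most
\[
C\kappa^2\delta_0^2\sum_j(\lambda_1+v_j)^{-2}\leq\frac{C\kappa^2\delta_0^2}{\lambda_1h(\lambda_1)}\leq\frac12
\]
for small $\kappa$. By Pinsker's inequality, under one of the two laws the error is at least $\kappa\delta_0/2$ with probability at least $1/4$. This settles the case $d=1$, where $\rho\leq h(\lambda_1)$.

For $d\geq2$, put
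\[
\bar\delta_i^2=\lambda_i\min\Bigl\{\lambda_i,\ \rho+\sum_{l\geq2}h(\lambda_l\wedge\lambda_i)\Bigr\}.
\]
Then $\delta_1\leq\delta_0+\bar\delta_1$, and $\delta_i\leq\sqrt2\,\bar\delta_i$ for $i\geq2$. It remains to prove the lower bound with $\bar\delta$ in place of $\delta$.

\textit{Step 2: a prior.} Let $G$ be a $d\times d$ matrix whose entries $G_{li}$ with $l$ even and $i$ odd are independent and centered Gaussian, with variances
\[
s_{li}=\frac1d+1_{\{\lambda_i\geq\bar\rho\}}s_l,\qquad s_l=\frac{h(\lambda_l\wedge\bar\rho)}{\bar\rho}.
\]
All other entries are zero. Set $\Sigma_G=(I+G)\diag(\lambda)(I+G)^*$. Then $\Sigma_G\neq0$ and $\mathsf s_k(\Sigma_G)\leq(1+\|G\|)^2\lambda_k$ for all $k$. For even $l$ and odd $i$, the $(l,i)$ entry of $\Sigma_G$ is $\lambda_iG_{li}$.

For a standard Gaussian matrix $G_0$ and non-random $A,A'$, Chevet's inequality states that $E\|AG_0A'\|\leq\|A\|\|A'\|_2+\|A\|_2\|A'\|$; see \cite[Proposition 10.1]{HMT}. At most $2\cN(\bar\rho)$ indices $i$ satisfy $\lambda_i\geq\bar\rho$. Splitting $G$ according to the two terms of $s_{li}$, we obtain
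\[
E\|G\|\leq2+\Bigl(\sum_ls_l\Bigr)^{1/2}+\Bigl(2\cN(\bar\rho)\max_ls_l\Bigr)^{1/2}\leq C.
\]
The last inequality follows from \eqref{elem}, \eqref{rhobar} and $\eps^2\cN(\bar\rho)^2\leq\eps^2d\,\cN(\bar\rho)\leq\bar\rho$. So, outside an event of probability $1/200$, we have $\mathsf s_k(\Sigma_G)\leq C\lambda_k$ for all $k$.

\textit{Step 3: the posterior.} Let $Z^l\in\mathbb R^N$ collect the $l$-th coordinates of $Z_1,\dots,Z_N$. With $\zeta^i$ as in Lemma \ref{hide}, we can realize the data as
\[
Z^i=\sqrt{\lambda_i}\,\zeta^i+\xi^i\quad(i\text{ odd}),\qquad
Z^l=\sum_{i\text{ odd}}G_{li}\sqrt{\lambda_i}\,\zeta^i+\xi^l\quad(l\text{ even}).
\]
Here $\xi^i\sim N(0,V)$ and $\xi^l\sim N(0,V+\lambda_lI)$, and $G$ and all the vectors $\zeta^i$, $\xi^i$, $\xi^l$ are independent. Let $\mathcal H$ be generated by the data and all the $\zeta^i$. Given $\mathcal H$, the rows of $G$ are independent and Gaussian, and
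\[
\Var(G_{li}|\mathcal H)^{-1}=s_{li}^{-1}+\lambda_i(\zeta^i)^*M_{li}^{-1}\zeta^i,\qquad
M_{li}=V+\lambda_lI+\sum_{k\neq i}s_{lk}\lambda_k\zeta^k(\zeta^k)^*.
\]
Since $M_{li}\geq V+\lambda_lI$ and $M_{li}\geq M_i$, \eqref{resolvent} and Lemma \ref{hide} give
\[
E[(\zeta^i)^*M_{li}^{-1}\zeta^i]\leq\frac C{h(\lambda_l)+\bar\rho/d}.
\]

Fix an odd $i$ with $\lambda_i>0$, and put
\[
w_{li}=\frac{\lambda_i\wedge\bar\rho}d+1_{\{\lambda_i\geq\bar\rho\}}h(\lambda_l\wedge\lambda_i).
\]
Clearly $w_{li}\leq h(\lambda_l)+\bar\rho/d$. Also $w_{li}\leq\lambda_is_{li}$, because $h(\lambda_l\wedge x)/x$ is nonincreasing in $x$. Hence $E[\Var(G_{li}|\mathcal H)^{-1}]\leq C\lambda_i/w_{li}$, and the Markov inequality yields
\begin{equation}\label{postvar}
P\left(\Var(\lambda_iG_{li}|\mathcal H)\geq\kappa\lambda_iw_{li}\right)\geq\tfrac12 .
\end{equation}
There are at least $d/3$ even indices, and they carry at least half of $\sum_{l\geq2}h(\lambda_l\wedge\lambda_i)$. Therefore $\sum_{l\text{ even}}\lambda_iw_{li}\geq\bar\delta_i^2/3$.

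\textit{Step 4: conclusion.} We use the following simple fact twice. If events $A_k$ have probability at least $\beta$ and $a_k\geq0$, then $\sum_ka_k1_{A_k}\geq(\beta/2)\sum_ka_k$ with probability at least $\beta/2$. Applied to \eqref{postvar}, it shows that $\sum_{l\text{ even}}\Var(\lambda_iG_{li}|\mathcal H)\geq\kappa\bar\delta_i^2$ with probability at least $1/4$.

Given $\mathcal H$, the vector $(\widetilde\Sigma_{li}-\lambda_iG_{li})_{l\text{ even}}$ is Gaussian. Every Gaussian vector $\xi$, centered or not, satisfies $E|\xi|^4\leq3(E|\xi|^2)^2$. The Paley-Zygmund inequality thus gives $P(|\xi|^2\geq E|\xi|^2/2)\geq1/12$. Consequently
\[
P\left(|(\widetilde\Sigma-\Sigma_G)e_i|\geq\kappa\bar\delta_i\right)\geq\tfrac1{48}\qquad\text{for every odd }i.
\]

For $2\leq p<\infty$, every matrix $M$ satisfies $\|M\|_p^p\geq\sum_i|Me_i|^p$. Since $\bar\delta_i$ is nonincreasing, the odd indices carry at least half of $\sum_i\bar\delta_i^p$. The fact above, with $a_i=\bar\delta_i^p$, now gives
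\[
P\left(\|\widetilde\Sigma-\Sigma_G\|_p\geq\kappa\|\bar\delta\|_{\ell^p}\right)\geq\tfrac1{96}.
\]
For $p=\infty$ this follows directly from the case $i=1$. After we discard the exceptional event of Step 2, the probability is still at least $1/96-1/200>1/200$. So some value of $G$ outside that event has the required property.
\end{proof}

\section{Proof of Theorem \ref{trace} and Proposition \ref{single}}\label{pftopics}

\begin{proof}[\upshape\bfseries Proof of Theorem \ref{trace}]
For the lower bound, apply Theorem \ref{mainthm}(b) with $\lambda_1=\bar\lambda/2$ and $\lambda_l=r\bar\lambda/(2d)$ for $l\geq2$. Then $\sum_l\lambda_l\leq r\bar\lambda$ and $R_1\geq d\,h(r\bar\lambda/(2d))\geq\bar\lambda\theta/2$.

For the upper bound we may assume $\vartheta=0$ as before. If $\theta>1/2$, the zero estimator suffices. Otherwise $2\leq m\leq n$, and
\[
r/m\leq2\theta\leq1,\qquad\eps^2md\leq\bar\lambda\theta,\qquad\eps^2m^2\leq\bar\lambda .
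\]
By Proposition \ref{rep}, the integrands of $u^a$ belong to $\bar\lambda^{1/2}\mathcal A(r)$ and add up to $\sigma$. Lemma \ref{signal} gives $\|u^1O(u^2)^*-\Sigma\|_{L^2}\leq C\bar\lambda\sqrt\theta$ and $\|u^a\|_{L^2}\leq C\bar\lambda^{1/2}$. Lemma \ref{noise} with $V=I$ gives $\|z^a\|_{L^2}\leq C\bar\lambda^{1/2}$. It then bounds the $L^2$-norms of $\overline Y^1O(z^2)^*$ and $z^1O(u^2)^*$ by $C\eps\sqrt{md\bar\lambda}\leq C\bar\lambda\sqrt\theta$.
\end{proof}

\begin{proof}[\upshape\bfseries Proof of Proposition \ref{single}]
In terms of \eqref{seq} the estimator has the same form, with new symmetric weights which we again call $w$. Let $\xi=(\widetilde\Sigma-\Sigma)e_1$. The bias of the $(1,1)$ entry differs by $(\tr w-1)/2$ between the two values of $\Sigma$. So if $\tr w<1/2$, then $E|\xi|^2\geq1/64$ for one of them.

Otherwise take $\Sigma=e_1e_1^*$. The $(1,1)$ entry has variance at least $2\sum_jw_{jj}^2$, and each other entry of the first column has variance at least $\sum_jw_{jj}^2v_j$. By the Schwarz inequality,
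\[
E|\xi|^2\geq\sum_jw_{jj}^2\{2+(d-1)v_j\}\geq\frac{(\tr w)^2}{\sum_j\{2+(d-1)v_j\}^{-1}}\geq\kappa\eps\sqrt d .
\]
In both cases $|\xi|^2$ is a polynomial of degree four in Gaussian variables, so $E|\xi|^4\leq C(E|\xi|^2)^2$ by hypercontractivity. The Paley-Zygmund inequality completes the proof.
\end{proof}

\end{document}
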